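\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Gluck--Ziller problem on spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C20; Secondary: 49Q15, 53C42}

\keywords{volume of vector fields, Hopf fields, spherical space forms, mass-minimizing cycles}


\begin{abstract}
On every odd-dimensional spherical space form which is not simply
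connected, whatever its radius, the Hopf fields are the only unit vector
fields of least volume, and their graphs minimize mass in their homology
class. On a sphere of dimension $n\geq5$ their graphs never do. For
$n\geq7$ there are smooth unit vector fields with less volume than the
Hopf fields on all sufficiently small spheres, where the Hopf fields are
stable and were expected to minimize. For $n\geq23$ there are such fields
on spheres of every radius.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=S^{n}(r)/\Gamma$ be a spherical space form of odd dimension
$n=2m+1$, where $\Gamma$ is a finite group of isometries acting freely on
the sphere of radius $r$. A unit vector field on $M$ is a section of the
sphere bundle $T_{1}M\to M$, and its \emph{volume} is the volume of its
graph in the Sasaki metric. The problem of Gluck and Ziller is to decide
whether the Hopf fields have the least volume. For $n\geq5$ we will prove
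the following.
\begin{enumerate}
\item If $\Gamma$ is nontrivial, then for every $r$ the Hopf fields
minimize volume, even among all cycles homologous to a section, and they
are the only minimizers.
\item If $\Gamma$ is trivial, there is no $r$ for which the graph of a
Hopf field minimizes mass in its homology class.
\item If $\Gamma$ is trivial and $n\geq7$, then for all sufficiently small
$r$ some smooth unit vector field has less volume than the Hopf fields.
If $n\geq23$, this holds for every $r$.
\end{enumerate}
Thus the homological form of the problem is settled on all these spaces.
In dimensions $n\geq23$ so is the original form: the Hopf fields minimize
volume if and only if $M$ is not simply connected.

The model for (1) is the theorem of Gluck and Ziller \cite{GZ} on $S^{3}$,
proved with a calibration. The case of three-dimensional space forms was
completed in \cite{GM22}. On unit spheres of higher dimension the Hopf
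fields do not minimize \cite{Johnson,Pedersen}, and Pedersen conjectured
that the infimum there is the volume of a singular section, the Pontryagin
cycle. Its two-dimensional version is the basic example in the work of
Chac\'on and Johnson on minimal sections of circle bundles \cite{CJ}. A
lower bound for all constant curvatures was found in \cite{BCN}, and has
recently been shown not to be sharp on unit spheres of dimension at least
five \cite{Matuzas}. The book \cite{GM23} surveys the subject. To our
knowledge, the Hopf fields were not known to minimize volume on any space
form of dimension greater than three.

Two results pointed to cases in which they might. Borrelli and Zoubir
\cite{BZ} proved that the Hopf fields are stable, for every radius, when
$\Gamma$ is nontrivial. Statement (1) is the global version of their
theorem. Borrelli and Gil-Medrano \cite{BG} proved that on $S^{n}(r)$ the
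Hopf fields are stable for $r\leq1/\sqrt{n-4}$, and that they minimize the
leading term of the volume as $r\to0$. They offered these facts as evidence
that the Hopf fields minimize volume on small spheres. Statement (3)
disproves this in every odd dimension $n\geq7$.

\section{Volumes of sections}

We will do all computations on the unit sphere $S^{n}$, and keep $r$ in the
metric. Write $k=n-1=2m$, and let $\omega_{j}$ be the volume of $S^{j}$.
The bundle $T_{1}S^{n}(r)$ is
\[
E=\{(x,v)\in S^{n}\times S^{n}:\ip{x}{v}=0\},\qquad\pr(x,v)=x,
\]
with the Sasaki metric
\[
g_{r}=r^{2}|dx|^{2}+|dv|^{2}-\theta^{2},\qquad
\theta=\ip{v}{dx}=-\ip{x}{dv}.
\]

\begin{defn}
A \emph{section cycle} over $M$ is a $\Gamma$-invariant integral $n$-cycle
$T$ in $E$ with $\pr_{\#}T=[S^{n}]$. Its \emph{normalized volume} is
$\V_{r}(T)=\Mass(T)/(r\omega_{n})$, where the mass $\Mass$ is taken in
$g_{r}$.
\end{defn}

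\begin{rem}
Every integral cycle in $T_{1}M$ homologous to a section lifts to a section
cycle. If $\Gamma$ is trivial, the section cycles form one homology class,
by the Gysin sequence. Unlike the rectifiable sections of \cite{CJ}, they
may have several sheets, of either orientation, over a point.
\end{rem}

If $V$ is a unit vector field on $S^{n}$, then $\nabla V$ maps $T_{x}S^{n}$
to the $k$-dimensional space $\{x,V\}^{\perp}$. The normalized volume of
its graph is therefore
\begin{equation}\label{eq:vol}
\V_{r}(V)=\frac{1}{r\omega_{n}}\int_{S^{n}}
\sqrt{\det(r^{2}I_{n}+\nabla V^{*}\nabla V)}
=\frac{1}{\omega_{n}}\int_{S^{n}}
\sqrt{\det(r^{2}I_{k}+\nabla V\,\nabla V^{*})}.
\end{equation}
A \emph{Hopf field} on $M$ is given by $H(x)=Jx$, where $J$ is an
orthogonal complex structure on $\R^{n+1}$ which commutes with $\Gamma$.
Every $M$ carries one \cite{BZ}, and
\[
\V_{r}(H)=(1+r^{2})^{m}.
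\]

Fix $p\in S^{n}$, and use polar coordinates $x=\cos t\,p+\sin t\,y$, with
$y$ in the unit sphere $S^{k}$ of $p^{\perp}=\R^{n}$. We will need the
standard integrals
\begin{equation}\label{eq:beta}
\gamma_{j}:=\frac{\omega_{k}}{\omega_{n}}\int_{0}^{\pi}
\sin^{2j}t\,\cos^{k-2j}t\,dt=\frac{\binom{m}{j}}{\binom{2m}{2j}},
\qquad
\frac{\pi\omega_{k}}{\omega_{n}}=\frac{4^{m}}{\binom{2m}{m}}\leq2\sqrt{m}.
\end{equation}
Set $\mu(t)=\cos^{2}t+r^{2}\sin^{2}t$. The \emph{radial fields}
$\pm\partial_{t}$, which are singular at $\pm p$, have normalized volume
\[
\Rad(r)=\frac{\omega_{k}}{\omega_{n}}\int_{0}^{\pi}\mu^{m}dt
=\sum_{j=0}^{m}\binom{m}{j}\gamma_{j}r^{2j}
=1+\frac{m}{2m-1}r^{2}+\cdots.
\]
No coefficient of this polynomial exceeds $1$.

\begin{thm}\label{thm:known}
\textbf{\emph{\cite{BCN,BG}}} Every smooth unit vector field on $S^{n}$
satisfies $\V_{r}(V)\geq\Rad(r)$. If $n\geq5$, the Hopf fields on
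$S^{n}(r)$ are unstable critical points of the volume exactly when
$r>1/\sqrt{n-4}$.
\end{thm}

In proving (2) and (3) we may therefore assume that $r\leq1/\sqrt{n-4}$.

\section{Quotients}

By statement (2), no calibration can prove statement (1), since it would
lift to the sphere. Instead we map $T_{1}M$ into a spherical space form of
dimension $2n+1$, where a section becomes a torsion cycle. The Euclidean
metric on $E$ was considered for this problem by Borrelli \cite{Borrelli}.
A rank-one comparison of Jacobians like the one below is used by Wheeler
\cite{Wheeler} for systoles of Berger projective spaces.

The first proposition is a standard consequence of the monotonicity
formula. For projective spaces it goes back to Berger and Fomenko; see
\cite{Berger}.

\begin{prop}\label{pro:lens}
Let a finite group $C$ act freely and isometrically on $S^{N}$. Let $Z$ be
an integral $n$-cycle in $S^{N}/C$ which is not homologous to zero, and let
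$\widetilde{Z}$ be its lift. Then $\Mass(\widetilde{Z})\geq\omega_{n}$,
with equality only if $\widetilde{Z}$ is a great sphere of multiplicity
one.
\end{prop}

\begin{proof}
The integral homology class of $Z$ contains a cycle of least mass
\cite[5.1.6]{Federer}, and it is enough to treat that cycle. It is not
zero. Its lift is locally mass-minimizing, hence stationary in $S^{N}$. The
cone over the lift is thus a stationary integral $(n+1)$-varifold in
$\R^{N+1}$, whose density at infinity is $\Mass(\widetilde{Z})/\omega_{n}$.
Its density is at least $1$ at every point of its support, so the
monotonicity formula \cite[\S17]{Simon} gives the inequality.

If equality holds, the mass ratios about every point of the support are
identically $1$. The varifold is then a cone about each of these points, so
it is a linear subspace of multiplicity one.
\end{proof}

Define a $\Gamma$-equivariant embedding
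\[
\Psi:E\to S^{2n+1},\qquad\Psi(x,v)=\frac{(rx,v)}{\sqrt{1+r^{2}}},
\]
where $\Gamma$ acts diagonally, and so freely, on $S^{2n+1}$.

\begin{prop}\label{pro:jacobian}
The Jacobian of $\Psi$ on any $n$-plane tangent to $(E,g_{r})$ is at most
$r^{-1}(1+r^{2})^{-m}$.
\end{prop}

\begin{proof}
The round metric pulls back to $(g_{r}+\theta^{2})/(1+r^{2})$. Since
$r^{2}\theta^{2}\leq r^{2}|dx|^{2}\leq g_{r}$, the form $\theta$ has norm
at most $1/r$. Adding $\theta^{2}$ to the metric therefore multiplies
$n$-volumes by at most $(1+r^{-2})^{1/2}$. Hence the Jacobian is at most
$(1+r^{2})^{-n/2}(1+r^{-2})^{1/2}$, which is the stated bound.
\end{proof}

\begin{thm}\label{thm:quotient}
Let $n\geq3$ be odd, $r>0$, and $\Gamma$ nontrivial. Every section cycle
$T$ over $M$ satisfies
\[
\V_{r}(T)\geq(1+r^{2})^{m},
\]
with equality if and only if $T$ is the graph of a Hopf field on $M$.
\end{thm}

\begin{proof}
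Choose a subgroup $C\subset\Gamma$ of prime order. The cycle $\Psi_{\#}T$
is the lift of a cycle $Z$ in the lens space $S^{2n+1}/C$. The maps
\[
(x,v)\mapsto\frac{(rx,sv)}{\sqrt{r^{2}+s^{2}}},\qquad0\leq s\leq1,
\]
are equivariant, so $Z$ is homologous to $(S^{n}\times\{0\})/C$. This is
the $n$-skeleton of the standard cell structure on the lens space. Since
$n$ is odd, it generates $H_{n}(S^{2n+1}/C;\Z)\cong C$
\cite[Examples 2.42, 2.43]{Hatcher}. By Propositions \ref{pro:lens} and
\ref{pro:jacobian},
\[
\omega_{n}\leq\Mass(\Psi_{\#}T)\leq\frac{\Mass(T)}{r(1+r^{2})^{m}},
\]
which is the inequality.

If equality holds, $\Psi_{\#}T$ is the unit sphere of an
$(n+1)$-dimensional subspace of $\R^{n+1}\oplus\R^{n+1}$, with multiplicity
one. This sphere lies in $\Psi(E)$, so the subspace projects injectively to
the first factor. It therefore has the form $\{(rx,Jx)\}$ with $J$ linear,
and $|Jx|=|x|$ and $\ip{Jx}{x}=0$ for all $x$. Thus $J$ is an orthogonal
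complex structure and $T$ is its graph. Since $T$ is $\Gamma$-invariant,
$J$ commutes with $\Gamma$.
\end{proof}

\section{Cycles over the sphere}

From now on $\Gamma$ is trivial. Fix $f\in S^{k}$, and let $O_{s}$ be the
rotation by the angle $s$ in the plane of $p$ and $f$. Define
\[
\Phi:\R^{2}\times S^{k}\to E,\qquad
\Phi(t,s,y)=\bigl(O_{s}(\cos t\,p+\sin t\,y),\
O_{s}(\cos t\,y-\sin t\,p)\bigr).
\]
For a Lipschitz path $c=(t,s)$ from $(0,0)$ to $(\pi,\pi)$, let
$T_{c}=\Phi_{\#}(c\times S^{k})$. The diagonal path gives the Pontryagin
cycle of \cite{Pedersen}.

\begin{prop}\label{pro:paths}
Suitably oriented, $T_{c}$ is a section cycle, and
\[
\V_{r}(T_{c})\leq\frac{\omega_{k}}{\omega_{n}}\int_{c}\mu^{m}
\sqrt{dt^{2}+\frac{k+\mu}{n\mu}\,ds^{2}}.
\]
\end{prop}

\begin{proof}
We have $\Phi(0,0,y)=(p,y)$ and $\Phi(\pi,\pi,y)=(p,-O_{\pi}y)$. The map
$-O_{\pi}$ preserves the orientation of $S^{k}$, because $k$ is even. So
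$T_{c}$ is a cycle, and its homology class does not depend on $c$. For the
path $(0,0)\to(\pi,0)\to(\pi,\pi)$, it consists of the graph of
$\partial_{t}$ and a piece lying over a curve. It therefore has degree one
over $S^{n}$.

Let $y_{1}=\ip{y}{f}$ and $f'=f-y_{1}y$. We may compute at $s=0$. A tangent
vector to $E$ is determined by the value of $\theta$ and the components
$X,Y$ of $dx,dv$ orthogonal to $x$ and $v$. Its squared length is
$r^{2}\theta^{2}+r^{2}|X|^{2}+|Y|^{2}$. A vector $w$ tangent to $S^{k}$ is
sent to $(\theta,X,Y)=(0,\sin t\,w,\cos t\,w)$, of squared length
$\mu|w|^{2}$. The velocity of $c$ is sent to
\[
(\dot{t}+y_{1}\dot{s},\ \dot{s}\cos t\,f',\ -\dot{s}\sin t\,f').
\]
The component of this vector orthogonal to the preceding ones has squared
length
\[
r^{2}(\dot{t}+y_{1}\dot{s})^{2}+r^{2}\dot{s}^{2}(1-y_{1}^{2})/\mu.
\]
Now apply Jensen's inequality on $S^{k}$, where $y_{1}$ has mean $0$ and
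$y_{1}^{2}$ has mean $1/n$.
\end{proof}

\begin{thm}\label{thm:cycles}
If $n\geq5$ is odd and $0<r\leq1/\sqrt{n-4}$, there is a path $c$ with
$\V_{r}(T_{c})<(1+r^{2})^{m}$.
\end{thm}

\begin{proof}
For $n\geq7$, take the path
$(0,0)\to(\frac{\pi}{2},0)\to(\frac{\pi}{2},\pi)\to(\pi,\pi)$. By
Proposition \ref{pro:paths} and \eqref{eq:beta},
$\V_{r}(T_{c})\leq\Rad(r)+2\sqrt{m}\,r^{k-1}$. Since $\gamma_{j}\leq1$ and
$r^{k-3}\leq3^{-3/2}$,
\[
(1+r^{2})^{m}-\Rad(r)\geq\Bigl(m-\frac{m}{2m-1}\Bigr)r^{2}
\geq\frac{4m}{5}r^{2}>2\sqrt{m}\,r^{k-1}.
\]

For $n=5$ we have $r\leq1$. Since $\int_{0}^{\pi}dt/\mu=\pi/r$, we may take
the path with $ds/dt=r^{2}/\mu$, interrupted at $t=\pi/2$ by a segment of
length $(1-r)\pi$ in the $s$-direction. Let
\[
h=\frac{1}{\pi}\int_{0}^{\pi}\mu^{2}dt=\frac{3+2r^{2}+3r^{4}}{8}.
\]
Here $\omega_{5}=\frac{3}{8}\pi\omega_{4}$, and
$\frac{3}{8}(1+r^{2})^{2}=h+\frac{1}{2}r^{2}$. On the curved part of the
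path apply the Cauchy--Schwarz inequality with weight $\mu^{2}$. On the
segment use $\sqrt{(4+r^{2})/5}\leq(9+r^{2})/10$. This gives
\[
\tfrac{3}{8}\V_{r}(T_{c})\leq
\sqrt{h\bigl(h+\tfrac{1}{5}r^{3}(4+r)\bigr)}
+\tfrac{1}{10}(1-r)r^{3}(9+r^{2}).
\]
Put $G=\frac{1}{2}-\frac{1}{10}r(1-r)(9+r^{2})$, which is positive. We need
the square root to be less than $h+r^{2}G$. After squaring, this reads
\[
5r^{2}G^{2}>h\,(1-r)(r^{3}+8r-5).
\]
Now $(1-r)r^{3}\leq\frac{1}{4}r^{2}$ and
$(1-r)(8r-5)=\frac{9}{20}r^{2}-\frac{1}{20}(13r-10)^{2}$. So it is enough
to have $G^{2}>0.14\,h$, which follows from $G>0.14+h/4$. Finally,
\[
G-0.14-h/4\geq0.266-0.9r+0.837r^{2}-0.1r^{3}
\geq0.23-0.744r+0.617r^{2}>0.
\]
The second inequality uses $(1-r)(r-0.6)^{2}\geq0$, and the last quadratic
has negative discriminant.
\end{proof}

\section{Singular fields}

The cycle just used for $n\geq7$ is far from being a graph. It contains
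both radial fields $\pm\partial_{t}$ over the hemisphere $t<\pi/2$. To
obtain a vector field, we will keep $-\partial_{t}$ on almost all of that
hemisphere. The other sheet will be compressed into a thin neighborhood of
a fine complex of codimension two. This is inexpensive when $r$ is small,
because the base directions are then short. On the rest of the sphere the
field will have very small rank.

Throughout this section $n\geq7$ and $0<r\leq1/4$. Choose an integer $N$ so
that $\epsilon=1/N$ and $\delta=\sqrt{n}\,\epsilon$ satisfy
\begin{equation}\label{eq:delta}
\frac{r}{11n}\leq\delta\leq\frac{r}{10n}.
\end{equation}
In particular $\delta\leq1/280$ and $(1+\delta)^{n}\leq1.026$.

\subsection{Dual skeleta}

Identify $S^{k}$ with the boundary of the cube $[-1,1]^{n}$ by radial
projection, $y=\xi/|\xi|$. The hyperplanes $\xi_{i}\in\epsilon\Z$ divide it
into $k$-dimensional cubes of side $\epsilon$, which we call \emph{cells}.
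Let
\[
a_{i}=\epsilon^{-1}\operatorname{dist}(\xi_{i},1+2\epsilon\Z),
\qquad1\leq i\leq n.
\]
On each cell one of the $a_{i}$ vanishes. The other $k$, the \emph{cell
coordinates}, identify the cell with $[0,1]^{k}$. Let $\lambda$ be the
third smallest of $a_{1},\dots,a_{n}$, which is the second smallest cell
coordinate. Then $A=\{\lambda=0\}$ is a complex of dimension $k-2$, and
$B=\{\lambda=1\}$ is a graph. On $[0,1]^{k}$ the function $\lambda$ has the
distribution
\begin{equation}\label{eq:density}
k(k-1)\lambda(1-\lambda)^{k-2}\,d\lambda.
\end{equation}

\begin{prop}\label{pro:cells}
In the round metric of $S^{k}$, the following hold.
\begin{enumerate}
\item The angle between two points of a cell has tangent at most $\delta$.
Also $|d\lambda|\leq\sqrt{2}\,n/\delta$.
\item The mean over $S^{k}$ of a nonnegative function of the cell
coordinates is at most $(1+\delta)^{n}$ times its mean over $[0,1]^{k}$.
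\item Suppose that, at some point, the $i$-th component of a map from a
cell to itself has differential $c_{i}\,da_{i}+c_{i}'\,da_{j}$, where
$j=j(i)\neq i$. Then the differential $D$ of the map satisfies
$|Dw|^{2}\leq\sum_{i}\ell_{i}(w)^{2}$, for covectors $\ell_{i}$ with
$|\ell_{i}|^{2}\leq3(1+\delta)^{2}(c_{i}^{2}+c_{i}'^{2})$.
\end{enumerate}
\end{prop}

\begin{proof}
A cell has Euclidean diameter $\sqrt{k}\,\epsilon$, and
$1\leq|\xi|\leq\sqrt{n}$. So the sine of the angle in (1) is at most
$\sqrt{k}\,\epsilon$, and its tangent is at most $\delta$. Also $|\xi|$
varies on a cell by a factor at most $1+\delta$. The spherical measure has
density $|\xi|^{-n}$, which gives (2).

On the face $\xi_{n}=1$ we have $d\xi_{i}=|\xi|(dy_{i}-\xi_{i}\,dy_{n})$,
with $|\xi_{i}|\leq1$, and the other faces are similar. Hence
\[
|d\xi_{i}|\leq\sqrt{2}\,|\xi|,\qquad
|c\,d\xi_{i}+c'd\xi_{j}|^{2}\leq3|\xi|^{2}(c^{2}+c'^{2}).
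\]
The first estimate bounds $d\lambda$. The second gives (3), because radial
projection at the image point $\xi'$ multiplies lengths by at most
$1/|\xi'|$.
\end{proof}

We use a retraction onto a skeleton of the kind familiar from the
Federer--Fleming deformation theorem. For $0<\eta<1/2$, put
$\lambda'=\min(1,\lambda/\eta)$. Define $\rho:S^{k}\to S^{k}$ on each cell
by
\[
a_{i}\mapsto\frac{\lambda'}{\lambda}\,a_{i}
\quad\text{if }a_{i}\leq\lambda,\qquad
a_{i}\mapsto1-\frac{1-\lambda'}{1-\lambda}\,(1-a_{i})
\quad\text{if }a_{i}\geq\lambda.
\]
The quotients are extended by continuity to $\lambda=0$ and $\lambda=1$.
The formulas preserve the faces of the cells, so $\rho$ is a well-defined
Lipschitz map, and $\lambda\circ\rho=\lambda'$. It sends
$\{\lambda\geq\eta\}$ into $B$. It sends the thin set $\{\lambda<\eta\}$
homeomorphically onto $S^{k}\setminus B$, with inverse $\sigma$ given by
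\begin{equation}\label{eq:sigma}
a_{i}\mapsto\eta a_{i}\quad\text{if }a_{i}\leq\lambda,\qquad
a_{i}\mapsto1-\frac{1-\eta\lambda}{1-\lambda}\,(1-a_{i})
\quad\text{if }a_{i}\geq\lambda.
\end{equation}
Write $\hat{\rho}=\rho/\ip{\rho}{y}$. Then $\ip{\hat{\rho}}{y}=1$ and
$|\hat{\rho}-y|\leq\delta$.

\subsection{The field}

Choose $e\in S^{k}$ with $\pm e\notin A\cup B$, and take $\eta$ so small
that $\lambda(\pm e)>2\eta$. Let $\phi$ be the function of $\lambda$ which
is $0$ for $\lambda\leq\eta$, is $\pi$ for $\lambda\geq2\eta$, and is
affine in between. Put $\alpha=\cos\phi$ and $\beta=\sin\phi$. On
$[0,\pi]\times S^{k}$ define
\[
\psi=\alpha\cos t-\beta\ip{e}{y},\qquad
q=\begin{cases}\hat{\rho}&\text{if }\psi>0,\\
y&\text{if }\psi\leq0,\end{cases}
\qquad U=\beta e-\alpha\sin t\,p+\psi q.
\]
The vector $q$ jumps only where its coefficient vanishes, so $U$ is
Lipschitz. We can also write
\[
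U=\alpha R+\beta\tau,\qquad R=\cos t\,q-\sin t\,p,\qquad
\tau=e-\ip{e}{y}q.
\]
Both $R$ and $\tau$ are orthogonal to $x$. Both have length at most
$\sqrt{1+\delta^{2}}$, and $|R|\geq1$.

If $\beta\leq1/4$, it follows that $|U|\geq1/2$. In general, the component
of $U$ orthogonal to $p$ and $q$ has length $\beta\kappa$, where $\kappa$
is the sine of the angle between $e$ and $q$. Therefore
\begin{equation}\label{eq:lower}
|U|\geq\kappa/4.
\end{equation}
Where $\beta>0$, the direction of $q$ lies in $B$ or in
$\{\lambda\leq2\eta\}$, and so $\kappa>0$. Thus $U$ never vanishes, and
$V=U/|U|$ is a unit vector field on $S^{n}\setminus\{\pm p\}$.

\begin{prop}\label{pro:smooth}
If $\eta$ is sufficiently small, the infimum of $\V_{r}$ over smooth unit
vector fields on $S^{n}$ is at most $\V_{r}(V)$.
\end{prop}

\begin{proof}
The index of $V$ at $-p$ is, up to sign, the degree of
$V(\pi,\cdot):S^{k}\to S^{k}$. At $t=\pi$, the condition $\psi>0$ forces
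$\lambda>\eta$, and $\psi\leq0$ forces $\lambda<2\eta$. So the image of
this map lies in the union of the great circles through $e$ and the points
of $B\cup\{\lambda\leq2\eta\}$. As $\eta\to0$, these compact sets decrease
to a set of dimension at most $k-1$. For small $\eta$ the map is therefore
not onto, and the index is $0$. Since $\chi(S^{n})=0$, the index at $p$ is
$0$ as well.

Now $V$ is Lipschitz in $(t,y)$ up to $t=0$ and $t=\pi$. Using fixed
Lipschitz null-homotopies of $V(0,\cdot)$ and $V(\pi,\cdot)$, we can
replace it in the balls of radius $\varrho$ about $\pm p$ to get a
Lipschitz unit field on $S^{n}$, with $|\nabla V|=O(1/\varrho)$ in those
balls. By the second formula in \eqref{eq:vol}, they contribute
$O(\varrho^{n-k})=O(\varrho)$ to the volume. Finally, a Lipschitz unit
field is a uniform limit of smooth unit fields whose derivatives converge
boundedly almost everywhere, and so the volumes converge.
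\end{proof}

\subsection{Volume estimates}

Divide $(0,\pi)\times S^{k}$ into the regions
\[
\begin{aligned}
\Omega_{1}&=\{\psi\leq0,\ \lambda\geq2\eta\},&\qquad
\Omega_{2}&=\{\psi\leq0,\ \lambda<2\eta\},\\
\Omega_{3}&=\{\psi>0,\ \lambda<\eta\},&
\Omega_{4}&=\{\psi>0,\ \lambda\geq\eta\},
\end{aligned}
\]
and let $I_{i}$ be the contribution of $\Omega_{i}$ to $\V_{r}(V)$. We keep
$r$ and $N$ fixed, and let $\eta\to0$.

On $\Omega_{2}$ and $\Omega_{4}$ we will replace the round metric of
$S^{n}$ by the larger product metric $dt^{2}+|dy|^{2}$. This can only
increase the volume of the graph. We will also use the following fact. If
$D$ and $D'$ are linear maps and $D'$ has rank at most one, then
\begin{equation}\label{eq:rankone}
\sqrt{\det(r^{2}I+(D+D')^{*}(D+D'))}\leq
\Bigl(1+\frac{|D'|}{r}\Bigr)\sqrt{\det(r^{2}I+D^{*}D)}.
\end{equation}
To see this, take an orthonormal basis $w_{i}$ with $D'w_{i}=0$ for $i>1$.
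Adding $D'$ changes only the first edge of the parallelepiped spanned by
the $(rw_{i},Dw_{i})$. The change has length $|D'|$, while the height of
that edge over the span of the others is at least $r$.

\begin{prop}\label{pro:outer}
$I_{1}\leq\frac{1}{2}(1+0.6r^{2}+2r^{4})$, and $I_{2}\to0$ as $\eta\to0$.
\end{prop}

\begin{proof}
On $\Omega_{1}$ we have $t\leq\pi/2$ and $V=-\partial_{t}$, so
$I_{1}\leq\frac{1}{2}\Rad(r)$. This gives the first statement. On
$\Omega_{2}$ we have $q=y$, and $|U|$ is bounded below independently of
$\eta$, since $\pm e\notin A$. In the product metric, $dU$ is the sum of a
bounded map and a rank-one map of norm $O(1/\eta)$. The region has measure
$O(\eta^{2})$, by \eqref{eq:density}. So $I_{2}=O(\eta)$, by
\eqref{eq:rankone}.
\end{proof}

Where $\psi>0$ we have $q=\hat{\rho}$. Let $P$ be the orthogonal projection
onto $\{x,U\}^{\perp}$, so that $\nabla V=P\,dU/|U|$. Differentiating
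$\hat{\rho}$ gives
\[
d\hat{\rho}=L\,d\rho-\hat{\rho}\,\ip{\hat{\rho}-y}{dy},\qquad
Lw=\frac{w-\ip{y}{w}\hat{\rho}}{\ip{y}{\rho}}.
\]
On $\rho^{\perp}$ the map $L$ has norm at most
$\ip{y}{\rho}^{-2}\leq1+\delta^{2}$. Put
\[
\hat{x}=\cos t\,p+\sin t\,\hat{\rho},\qquad
\vartheta=\beta\ip{e}{dy}+\psi\ip{\hat{\rho}-y}{dy}.
\]
Then $\partial_{t}R=-\hat{x}$ and $\hat{\rho}=\cos t\,R+\sin t\,\hat{x}$.
Therefore $P\,dU=D_{1}+D_{2}+D_{3}$, where
\begin{equation}\label{eq:dU}
\begin{aligned}
D_{1}&=\psi\,PL\,d\rho,\\
D_{2}&=P(\alpha\tau-\beta R)\,d\phi-\cos t\,(PR)\,\vartheta,\\
D_{3}&=-(P\hat{x})\,(\alpha\,dt+\sin t\,\vartheta).
\end{aligned}
\end{equation}
The point of this splitting is that $|P\hat{x}|=|P(\hat{x}-x)|\leq\delta$.

\begin{prop}\label{pro:main}
$\limsup_{\eta\to0}I_{3}\leq\frac{1}{2}(1+4.2r^{2}+76r^{4})$.
\end{prop}

\begin{proof}
On $\Omega_{3}$ we have $t<\pi/2$, $\alpha=1$, $\beta=0$ and $U=R$. So
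$|U|\geq1$ and $D_{2}=0$. Use the round metric of $S^{n}$. By
\eqref{eq:dU}, $P\,dU$ sends $\partial_{t}$ to a vector of length at most
$\delta$. On $\partial_{t}^{\perp}$, identified isometrically with
$T_{y}S^{k}$, it equals $D=\cot t\,PL\,d\rho$ plus a map of norm at most
$\delta^{2}$. Hence
\[
\nabla V\,\nabla V^{*}\leq\delta^{2}I+(1+\delta^{2})DD^{*}
+(1+\delta^{-2})\delta^{4}I\leq(1+\delta^{2})(DD^{*}+2\delta^{2}I).
\]
Put $\bar{r}^{2}=r^{2}+2\delta^{2}$. The second integrand in
\eqref{eq:vol} is then at most
\[
(1+\delta^{2})^{3m}\sqrt{\det(\bar{r}^{2}I+\cot^{2}t\,d\rho^{*}d\rho)}.
\]
Multiply by $\sin^{k}t\,dt\,dy$, and substitute $y=\sigma(z)$, to get
\[
I_{3}\leq\frac{(1+\delta^{2})^{3m}}{\omega_{n}}\int_{0}^{\pi/2}
\int_{S^{k}}\sqrt{\det(\cos^{2}t\,I
+\bar{r}^{2}\sin^{2}t\,d\sigma^{*}d\sigma)}\;dz\,dt.
\]

At the point $z$, let $u=1/(1-\lambda)$. For each of the $k-2$ cell
coordinates larger than $\lambda$, let $b_{i}=(1-a_{i})u$. By
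\eqref{eq:sigma}, Proposition \ref{pro:cells}(3) applies to $\sigma$, with
$|c_{i}|\leq u$ and $|c_{i}'|\leq ub_{i}$ for these coordinates, and with
$c_{i}=\eta$, $c_{i}'=0$ for the other two. Apply Hadamard's inequality to
the matrix with entries
$\cos^{2}t\,\delta_{ij}+\bar{r}^{2}\sin^{2}t\ip{\ell_{i}}{\ell_{j}}$.
Writing $X=4(1+\delta)^{2}\bar{r}^{2}$, we find that the last square root
is at most
\[
F=\bigl(\cos^{2}t+\tfrac{3}{4}X\eta^{2}\sin^{2}t\bigr)
\prod_{a_{i}>\lambda}
\bigl(\cos^{2}t+\tfrac{3}{4}Xu^{2}(1+b_{i}^{2})\sin^{2}t\bigr)^{1/2}.
\]

We apply Proposition \ref{pro:cells}(2) only to the nonnegative function
$F-\cos^{k}t$, so that the leading term is kept exactly. On $[0,1]^{k}$,
given $\lambda$, the $b_{i}$ are independent and uniform in $[0,1]$. By
Jensen's inequality, the conditional mean of the product is at most
$(\cos^{2}t+Xu^{2}\sin^{2}t)^{m-1}$. By \eqref{eq:density}, the mean of
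$u^{2j}$ is $\binom{k}{2j}/\binom{k-2}{2j}$ for $j\leq m-1$. Expanding, and
using \eqref{eq:beta},
\[
\limsup_{\eta\to0}I_{3}\leq\frac{(1+\delta^{2})^{3m}}{2}
\Bigl(1+(1+\delta)^{n}\sum_{j=1}^{m-1}C_{j}X^{j}\Bigr),\qquad
C_{j}=\frac{\binom{m-1}{j}\binom{m}{j}}{\binom{2m-2}{2j}}.
\]

Here $C_{1}=m/(2m-3)\leq1$. Since $\binom{m-1}{j}^{2}\leq\binom{2m-2}{2j}$,
we also have $C_{j}\leq m/(m-j)\leq j+1$. By \eqref{eq:delta},
$X\leq4.032r^{2}\leq0.252$, so that
\[
\sum_{j}C_{j}X^{j}\leq X+\frac{3-2X}{(1-X)^{2}}X^{2}
\leq4.032r^{2}+73r^{4}.
\]
The result follows, because $(1+\delta)^{n}\leq1.026$ and
$(1+\delta^{2})^{3m}\leq1+0.002r^{2}$.
\end{proof}

\begin{prop}\label{pro:wall}
The vector $e$ can be chosen so that
$\liminf_{\eta\to0}I_{4}\leq10^{4}n^{5}r^{n-4}$.
\end{prop}

\begin{proof}
On $\Omega_{4}$ each of the three maps in \eqref{eq:dU} has rank at most
one. For $D_{1}$, this is because $\rho$ takes values in the graph $B$. For
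$D_{2}$, it is because $P$ annihilates $U=\alpha R+\beta\tau$. For $D_{3}$
it is clear.

The only nonconstant component of $\rho$ is $a_{i}/\lambda$, where $a_{i}$
is the smallest cell coordinate. So
$|d\rho|\leq\sqrt{6}\,(1+\delta)/\lambda$, by Proposition \ref{pro:cells}.
Let $\chi$ be the characteristic function of
$\{\eta\leq\lambda\leq2\eta\}$. Then
$|d\phi|\leq\sqrt{2}\,\pi n\chi/(\eta\delta)$. Since $|\psi|\leq\sqrt{2}$,
the norms in the product metric satisfy
\[
|D_{1}|\leq\frac{4}{\lambda},\qquad
|D_{2}|\leq2+\frac{7n\chi}{\eta\delta},\qquad|D_{3}|\leq2\delta.
\]
By \eqref{eq:lower} and \eqref{eq:rankone}, the volume element of the graph
with respect to $dt\,dy$ is at most
\[
r^{n}\prod_{i=1}^{3}\Bigl(1+\frac{4|D_{i}|}{r\kappa}\Bigr)\leq
\frac{r^{n-2}}{\kappa^{3}\lambda}
\Bigl(150+\frac{510\,n\chi}{\eta\delta}\Bigr),
\]
where $\kappa$ is the sine of the angle between $e$ and $\rho(y)$.

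Integrate the right-hand side over all of $[0,\pi]\times S^{k}$, and
average over $e\in S^{k}$. For fixed $y$, the mean of $\kappa^{-3}$ is at
most that of $\kappa^{-4}$, which is
\[
\frac{(k-1)(k-3)}{(k-2)(k-4)}<2.
\]
By \eqref{eq:density}, the means over $[0,1]^{k}$ of $1/\lambda$ and
$\chi/(\eta\lambda)$ are at most $k$ and $k^{2}$. Using Proposition
\ref{pro:cells}(2), \eqref{eq:beta} and \eqref{eq:delta}, the average of
our bound for $I_{4}$ is at most
\[
\frac{\pi\omega_{k}}{r\omega_{n}}\cdot2r^{n-2}\cdot\frac{530\,n^{3}}{\delta}
\leq\sqrt{2n}\cdot1060\cdot11\,n^{4}r^{n-4}<10^{4}n^{5}r^{n-4},
\]
for every $\eta$. Fatou's lemma now gives a set of vectors $e$ of positive
measure with the stated property. Some of them satisfy
$\pm e\notin A\cup B$.
\end{proof}

Propositions \ref{pro:smooth} through \ref{pro:wall} add up to the
following estimate.

\begin{thm}\label{thm:upper}
If $n\geq7$ is odd and $0<r\leq1/4$, the infimum of $\V_{r}$ over smooth
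unit vector fields on $S^{n}$ satisfies
\[
\inf\V_{r}\leq1+\tfrac{5}{2}r^{2}+40r^{4}+10^{4}n^{5}r^{n-4}.
\]
\end{thm}

We can now collect the results announced in the introduction.

\begin{thm}
Let $M=S^{n}(r)/\Gamma$ be a spherical space form of odd dimension
$n\geq5$.
\begin{enumerate}
\item If $\Gamma$ is nontrivial, the Hopf fields are the only unit vector
fields of least volume on $M$. Their graphs are the only integral cycles of
least mass among those homologous to a section of $T_{1}M$.
\item If $\Gamma$ is trivial, the graph of a Hopf field does not minimize
mass in its homology class.
\item If $\Gamma$ is trivial and $n\geq7$, there is an $r_{n}>0$ such that,
for $r<r_{n}$, some smooth unit vector field on $M$ has less volume than
the Hopf fields. For $n\geq23$ one can take $r_{n}=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) follows from Theorem \ref{thm:quotient}. If $\Gamma$ is
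trivial and $r>1/\sqrt{n-4}$, the Hopf fields are unstable by Theorem
\ref{thm:known}, so they minimize in neither sense. For
$r\leq1/\sqrt{n-4}$, statement (2) is Theorem \ref{thm:cycles}.

If $n\geq7$, then $\V_{r}(H)\geq1+3r^{2}$, while the bound in Theorem
\ref{thm:upper} is $1+\frac{5}{2}r^{2}+O(r^{3})$. This proves the first
part of (3). Suppose finally that $n\geq23$ and $r\leq1/\sqrt{n-4}$, so
that $r<1/4$. The quantity $10^{4}n^{5}(n-4)^{-(n-6)/2}$ is less than $1$
at $n=23$, and decreases from there on. Theorem \ref{thm:upper} therefore
gives
\[
\inf\V_{r}\leq1+\bigl(\tfrac{5}{2}+\tfrac{40}{19}+1\bigr)r^{2}
<1+6r^{2}<(1+r^{2})^{m}.\qedhere
\]
\end{proof}

\begin{rem}
For $n\geq23$ and $r\leq1/\sqrt{n-4}$, the last display and Theorem
\ref{thm:known} give
\[
1+\tfrac{1}{2}r^{2}\leq\inf\V_{r}\leq1+6r^{2}.
\]
Thus, throughout the range in which the Hopf fields are stable, the bound
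of \cite{BCN} has the right order of excess over $1$, uniformly in the
dimension. The excess of the Hopf fields is at least $mr^{2}$.
\end{rem}

\begin{rem}
The homological problem is answered above in all cases. For smooth fields,
two cases are not covered. One is $S^{5}(r)$ for small $r$, where the term
corresponding to Proposition \ref{pro:wall} is no longer of smaller order
than $r^{2}$. The other is the range $r_{n}\leq r\leq1/\sqrt{n-4}$ for
$7\leq n\leq21$. We have made no attempt to optimize the constants that
determine this range.
\end{rem}

\end{document}
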